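\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{them}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\Mb}{\overline{M}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Spec}{Spec}

\title{Gromov-Witten Invariants from Ordinary Normal Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The virtual class of a stack of stable maps to a smooth projective variety is obtained, in every genus, from an ordinary normal cone in an explicit vector bundle. This gives an elementary proof of Behrend's theorem that these classes satisfy the Behrend-Manin axioms.
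\end{abstract}

\subsection{Introduction}

Let $V$ be a smooth projective variety. Behrend and Manin \cite{BM} showed how to obtain Gromov-Witten invariants of $V$ from an \emph{orientation}. This is a system of classes
\[J(V,\tau)\in A_{\dim(V,\tau)}(\Mb(V,\tau))\]
on the stacks of stable maps, indexed by the stable $V$-graphs $\tau$ and subject to five axioms. The main theorem of Behrend \cite{B} says that the virtual classes of \cite{BF} form an orientation, and that for convex $V$ at tree level they are the usual fundamental classes. We give a new proof of this result (Theorem~\ref{main}).

The model is a familiar picture in genus zero. If $V\subset\pp^r$, then $\Mb_{0,n}(V,\beta)$ lies in the smooth stack $\Mb_{0,n}(\pp^r,d)$, and its normal cone lies in the vector bundle $\pi_*f^*N_{V/\pp^r}$, where $\pi$ is the universal curve and $f$ the universal map. In higher genus, non-zero $H^1$ spoils both the smooth stack and the vector bundle.

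We repair both by replacing $\pp^r$ with a vector bundle $G$ on the curve such that $H^1(G)=0$. Maps to $V$ become sections of a subspace $Y\subset G$ which is smooth over the curve. The sections of $G$ form a smooth stack $W$. The normal bundle $N$ of $Y$ is a quotient of $G$, so on a curve it has no $H^1$ either, and $\pi_*N$ is a vector bundle. Substituting the universal section into the equations of $Y$ embeds the normal cone of $\Mb_{g,n}(V,\beta)\subset W$ in $\pi_*N$. We intersect this cone with the zero section.

By a Segre class formula, the result depends on these choices only through the $K$-theory class of $R\pi_*f^*T_V$. So to compare two virtual classes it is enough to compare two elements of $K^0$. We also carry out the construction relative to the values of $f$ at the marked points. Cutting an edge is then a base change, and Axioms III, IV and V all follow from one proposition on base change.

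\smallskip

The earlier proofs rest on a general theory of virtual classes. That of \cite{B} uses the cotangent complex, cone stacks and the functoriality theorem of \cite{BF}, which requires a compatibility between distinguished triangles of obstruction theories. The same ingredients enter when one uses \cite{KKP} or virtual pullbacks \cite{Ma}. Li and Tian \cite{LT} glue cones coming from formal Kuranishi maps. Porta and Yu \cite{PY} get the compatibilities from derived stacks, using Khan's motivic virtual classes \cite{Kh}; see \cite{MR} for $G$-theory. Our construction and our proof of the axioms need none of these tools. The intrinsic normal cone appears only in the last section, where its definition is used to identify our classes with Behrend's.

Several ingredients are known. The Segre class formula is Siebert's \cite{Si}. He derives it from the construction of \cite{BF}, and states it for stable maps when $g=0$ or a smooth embedding is given. For the genus zero picture see \cite{Ko}, \cite{KKP} and \cite[Section~7.1]{Mc}. Smooth embeddings in all genera occur in \cite{GP}. Stable maps are treated as sections over the Picard stack in \cite{CL}, and acyclic bundles are used for projective spaces and complete intersections in \cite{CK,Sh}. Gluing relative to evaluation maps is used in \cite{ACGS}. The two lemmas on prestable curves, and their role in Axioms IV and V, are due to Behrend \cite{B}; we include proofs. The contribution of this note is the direct construction for arbitrary $V$ and $g$ in Proposition~\ref{chart}, and the observation that, with Siebert's formula, it makes obstruction theories unnecessary.

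\subsection{Preliminaries on Prestable Curves}

Fix a field $k$, of any characteristic. All stacks are algebraic and locally of finite type over $k$. By a \emph{modification} we mean a proper representable morphism which is an isomorphism over a dense open substack with dense preimage.

Let $\MM_{g,n}$ be the stack of $n$-marked prestable curves of genus $g$, and $\cU_{g,n}$ its universal curve. Dropping $m$ markings without stabilizing defines
\[\rho_m:\Mb_{g,n+m}\longrightarrow\MM_{g,n}.\]
The source is open in the $m$-th fibre power of the smooth locus of $\cU_{g,n}\to\MM_{g,n}$. So $\rho_m$ is representable and smooth of relative dimension $m$, and the $\rho_m$ are jointly surjective. It follows from the stable case that $\MM_{g,n}$ is smooth of dimension $3g-3+n$, and that the curves with at least $j$ nodes have codimension at least $j$.

We use the following results of Knudsen \cite[Sections 2 and 3]{Kn}. The gluing morphisms between stacks of stable curves are finite and unramified. A family of marked curves $(\cC,x)$ with an arbitrary further section $y$ has a functorial \emph{expansion} $p:(\tilde\cC,\tilde x,\tilde y)\to(\cC,x,y)$, which inserts a rational component wherever $y$ meets a node or a marking. This construction is local near $y$, so it applies to prestable curves, and $Rp_*\cO=\cO$. For stable curves it identifies the universal curve over $\Mb_{g,n}$ with $\Mb_{g,n+1}$.

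\begin{lem}\label{etale}
Expansion defines a representable \'etale morphism $e:\cU_{g,n}\to\MM_{g,n+1}$.
\end{lem}

\begin{proof}
Since $p$ is an epimorphism, an automorphism of $(\cC,x,y)$ is determined by the induced automorphism of $\tilde\cC$. So $e$ is representable. The pullback of $\cU_{g,n}$ along $\rho_m$ is $\Mb_{g,n+1+m}$. Let $U_m$ be its open substack where $y$ avoids the $m$ auxiliary markings. The morphisms $U_m\to\cU_{g,n}$ are smooth of relative dimension $m$ and jointly surjective. Their composites with $e$ are restrictions of $\rho_m:\Mb_{g,n+1+m}\to\MM_{g,n+1}$, hence also smooth of relative dimension $m$. Thus $e$ is smooth of relative dimension zero.
\end{proof}

Now assume $2g-2+n>0$, put $Z=\Mb_{g,n}$, and let $\st:\MM_{g,n}\to Z$ be stabilization. Let $u:Z'\to Z$ be either the universal curve or a gluing morphism with source $\Mb_{g-1,n+2}$ or $\Mb_{g_1,n_1+1}\times\Mb_{g_2,n_2+1}$. Let $\MM'\to\MM_{g,n}$ be the corresponding universal curve or gluing morphism for prestable curves.

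\begin{lem}\label{modif}
The morphism $\st$ is flat, and stabilization induces a modification
\[l:\MM'\longrightarrow Z'\times_Z\MM_{g,n}.\]
In the gluing case $l$ is finite.
\end{lem}

\begin{proof}
Each $\st\circ\rho_m$ is a composite of universal curves, so $\st$ is flat.

In the gluing case, the pullback of $\MM'\to\MM_{g,n}$ along $\rho_m$ is a disjoint union of gluing morphisms of stable curves, indexed by the distributions of the auxiliary markings. So $\MM'$ is finite over $\MM_{g,n}$, and $l$ is finite. In the other case $l$ is a morphism of proper curves over $\MM_{g,n}$. In both cases $l$ restricts to the identity of $Z'$ over the open substack $Z\subset\MM_{g,n}$.

It remains to see that the generic points of the source and target of $l$ lie over $Z$. For the universal curves this follows from flatness. In the gluing case, a generic point of $\MM'$ consists of smooth, hence stable, curves. Since $\st$ is flat, the target of $l$ is finite and unramified of pure codimension one over $\MM_{g,n}$. Each of its generic points therefore gives a curve with at most one node whose stabilization is singular. Such a curve is stable, because contracting an unstable component lowers the number of nodes.
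\end{proof}

\subsection{Preliminaries on Cones}

We take Chow groups only of stacks of finite type. We use Kresch's groups, with rational coefficients. On Deligne-Mumford stacks they agree with those of \cite{Vi}, and they also allow the infinitesimal automorphisms that stable maps can have in positive characteristic. By \cite[Theorem~2.1.12]{Kr} they have flat pullback, projective pushforward, excision, homotopy invariance and Chern classes for vector bundles, and Gysin maps for regular local immersions. The Gysin maps commute with each other, with flat pullback and with projective pushforward.

The Segre class of a cone $C$ over $X$ is the pushforward $s(C)$ to $X$ of $\sum_i c_1(\cO(1))^i\cap[P(C\oplus1)]$. We need two formulas from \cite[Examples 4.1.8 and 4.1.6]{F}. If $C$ is a closed subcone of a vector bundle $E$, of pure dimension $d+\rk E$, then
\begin{equation}\label{zero}
0_E^![C]=\{c(E)\cap s(C)\}_d.
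\end{equation}
If $H$ is a vector bundle and $0\to H\to C\to C'\to0$ is an exact sequence of pure-dimensional cones, meaning that locally $C=H\oplus C'$, then
\begin{equation}\label{exact}
s(C')=c(H)\cap s(C).
\end{equation}
The proofs use only the operations listed above, so they apply to stacks. (For \eqref{zero}, the zero section is cut out in $P(E\oplus1)$ by a section of the universal quotient bundle. For \eqref{exact}, scale the extension class to reduce to $C=H\oplus C'$, where $P(C'\oplus1)$ is cut out by a regular section of $H(1)$.)

\begin{defn}
Let $X\to B$ be a morphism, with $X$ of finite type and $B$ pure-dimensional. A \emph{chart} for $X/B$ consists of
\begin{enumerate}
\item a closed immersion $X\subset W$ over $B$, with ideal $I$, where $W$ is of finite type and $W\to B$ is representable and smooth;
\item a vector bundle $E$ on $X$ and a surjection $E^\vee\to I/I^2$.
\end{enumerate}
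Ranks and relative dimensions are assumed constant. The \emph{index} of the chart is the class $K=T_{W/B}|_X-E$ in the Grothendieck group $K^0(X)$ of vector bundles. The surjection embeds the normal cone $C_{X/W}$ in $E$, and we set
\[[X/B,K]=0_E^![C_{X/W}]\in A_{\dim B+\rk K}(X).\]
\end{defn}

Pullbacks of bundles and of $K$-classes will often be left implicit. The notation $[X/B,K]$ is justified by the argument of Fulton \cite[Example~4.2.6]{F} and Siebert \cite{Si}.

\begin{prop}\label{indep}
Two charts for $X/B$ with the same index give the same class.
\end{prop}

\begin{proof}
By \eqref{zero} we have
\begin{equation}\label{siebert}
0_E^![C_{X/W}]=\{c(K)^{-1}c(T_{W/B})\cap s(C_{X/W})\}_{\dim B+\rk K}.
\end{equation}
Given two embeddings $X\subset W_1$ and $X\subset W_2$, put $W_{12}=W_1\times_BW_2$. The morphism $X\to W_{12}$ is a local immersion, and
\[0\longrightarrow T_{W_2/B}|_X\longrightarrow C_{X/W_{12}}\longrightarrow C_{X/W_1}\longrightarrow0\]
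is exact, since \'etale locally $W_{12}$ is an affine space over $W_1$ with $X$ in its zero section. By \eqref{exact},
\[c(T_{W_1/B})\cap s(C_{X/W_1})=c(T_{W_1/B})\,c(T_{W_2/B})\cap s(C_{X/W_{12}}).\]
The right side is symmetric in $W_1$ and $W_2$.
\end{proof}

\begin{rmk}\label{easy}
The class is additive over disjoint unions, and the definition gives three more rules.
\begin{enumerate}
\item[(a)] If $X\to B$ is representable and smooth, we may take $W=X$ and any $E$. Hence $[X/B,T_{X/B}-E]=c_{\rk E}(E)\cap[X]$.
\item[(b)] The product of two charts is a chart, and its normal cone is the product of the normal cones. Hence
\[[X_1\times X_2/B_1\times B_2,K_1+K_2]=[X_1/B_1,K_1]\times[X_2/B_2,K_2].\]
\item[(c)] If $B\to B_0$ is representable and smooth, a chart for $X/B$ is also one for $X/B_0$. Hence $[X/B,K]=[X/B_0,K+T_{B/B_0}]$.
\end{enumerate}
\end{rmk}

Suppose $X/B$ has a chart of index $K$. Let $B'\to B$ be of finite type, with $B'$ pure-dimensional, and let $h:X'\to X$ be its base change. The conormal sheaf of $X'$ in $W'=W\times_BB'$ is a quotient of $h^*(I/I^2)$. So $W'$ and $E'=h^*E$ form a chart for $X'/B'$, whose index is the pullback of $K$.

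\begin{prop}\label{bc}
In this situation the following hold.
\begin{enumerate}
\item[(a)] If $B'\to B$ is flat, then $h^*[X/B,K]=[X'/B',K]$.
\item[(b)] If $B'\to B$ is a modification and $h$ is projective, then $h_*[X'/B',K]=[X/B,K]$.
\item[(c)] Let $B'=B\times_ZZ'$, where $B\to Z$ is flat and $u:Z'\to Z$ is a regular local immersion of pure-dimensional stacks of finite type. Then $u^![X/B,K]=[X'/B',K]$.
\end{enumerate}
\end{prop}

These are the embedded cases of standard properties of cones; compare \cite{Co} for (b) and \cite{Vi,BF} for (c).

\begin{proof}
Write $C=C_{X/W}$ and $C'=C_{X'/W'}$. In case (a) we have $C'=C\times_XX'$, and the claim follows.

For the other cases consider the deformation to the normal cone
\[D=\Spec_W\bigoplus_{j\in\mathbb Z}I^jt^{-j},\qquad\text{where $I^j=\cO_W$ for $j\le0$}.\]
The function $t$ is a non-zero-divisor on $D$. Its zero locus is $C$, with complement $W\times\Gm$. The corresponding stack $D'$ for $X'\subset W'$ is closed in $D\times_BB'$, and equal to it where $t\neq0$.

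In case (b), $D'\to D$ is a modification, because $W\to B$ is smooth. So it pushes the divisor of $t$ on $D'$ to the divisor of $t$ on $D$. This identity of cycles is local on $D$ in the smooth topology, and is \cite[Proposition~1.4 and Lemma~1.7.2]{F}. Thus $E'\to E$ pushes $[C']$ to $[C]$. Now intersect with the zero sections.

In case (c), let $i:\{0\}\to\mathbb A^1$ be the inclusion. Since $W\to Z$ is flat, the class $u^![D]-[D']$ on $D\times_ZZ'$ vanishes where $t\ne0$. By excision it comes from the locus $t=0$. It is therefore killed by $i^!$, as the normal bundle of $i$ is trivial. Hence
\[u^![C]=u^!i^![D]=i^!u^![D]=i^![D']=[C']\]
in $A_*(C\times_ZZ')$. Push this into $E'$ and intersect with the zero section. Both operations commute with $u^!$.
\end{proof}

\subsection{The Virtual Fundamental Classes}

Let $\pi:\cC\to X$ be a flat proper family of nodal curves over a stack of finite type. Let $A$ be a line bundle on $\cC$ which on every fibre is globally generated and has $H^1=0$. Dualizing the surjection $\pi^*\pi_*A\to A$ and tensoring with $A$ gives a subbundle
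\begin{equation}\label{twist}
\cO_\cC\subset F=A\otimes\pi^*(\pi_*A)^\vee.
\end{equation}
On each fibre, $F$ is a sum of copies of $A$.

As a first use of \eqref{twist}, we recall the direct image in $K^0$; compare the resolution in \cite{B}. Suppose $\pi$ has a relatively ample line bundle, and let $H$ be a coherent sheaf on $\cC$, flat over $X$. Take $A$ sufficiently ample. Then $H\otimes F$ has no $H^1$ on the fibres, and neither does its quotient $H\otimes(F/\cO)$. So $R\pi_*H$ is represented by the complex of vector bundles
\[[K_0\to K_1]=[\pi_*(H\otimes F)\to\pi_*(H\otimes(F/\cO))].\]
Put $\pi_!H=K_0-K_1\in K^0(X)$. Any other two-term representative $[K_0'\to K_1']$ gives the same class, since the mapping cone of $R\pi_*H\to K_0\oplus K_0'$ is an extension both of $K_1$ by $K_0'$ and of $K_1'$ by $K_0$. By construction, $\pi_!$ is additive in short exact sequences and commutes with base change.

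Now fix a smooth projective variety $V\subset\pp^r$. For a marked curve write $\Sigma=\sum x_i$. We take from \cite{BM} that $\Mb_{g,n}(V,\beta)$ is an algebraic stack of finite type, and that a map $f$ is stable exactly when $\omega(\Sigma)\otimes f^*\cO(3)$ is ample. The next proposition is the main step.

\begin{prop}\label{chart}
Let $X=\Mb_{g,n}(V,\beta)$ and $B=\MM_{g,n}\times V^n$, and let $X\to B$ record the marked curve and the points $f(x_i)$. Then $X/B$ has a chart of index $\pi_!(f^*T_V(-\Sigma))$.
\end{prop}

\begin{proof}
\emph{The bundle $G$.} The stack $\mathfrak{Pic}$ of marked prestable curves with a line bundle $L$ is smooth over $\MM_{g,n}$. Map $X$ to it by $L=f^*\cO(1)$. Put $A=(\omega(\Sigma)\otimes L^{\otimes3})^{\otimes m}$, with $m$ so large that on every curve coming from $X$
\[A\text{ is globally generated},\qquad H^1(A)=0,\qquad H^1(L\otimes A(-\Sigma))=0.\]
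Together these conditions are open. Choose an open substack $P\subset\mathfrak{Pic}$ of finite type, containing the image of $X$, on which they hold and $\deg L$ is constant. On the universal curve $\cC$ over $P$, the inclusion \eqref{twist} gives a subbundle
\[L^{\oplus(r+1)}\subset G=L^{\oplus(r+1)}\otimes F,\]
and $H^1(G(-\Sigma))=0$ on all fibres.

Let $Y$ be the locus of non-zero vectors in $L^{\oplus(r+1)}$ whose homogeneous coordinates lie in $V$. It is closed in the complement $G^\circ$ of the zero section of $G$. It is also a $\Gm$-torsor over $\cC\times V$, hence smooth over $\cC$. So its normal sheaf $N$ in $G^\circ$ is a vector bundle, and on $Y$ we have exact sequences
\begin{equation}\label{normal}
0\to\cO\to T_{Y/\cC}\to T_V\to0,\qquad 0\to T_{Y/\cC}\to G\to N\to0.
\end{equation}
A section of $Y$ over a family of curves is the same as a map $f$ to $V$ together with an isomorphism $f^*\cO(1)\cong L$.

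\smallskip
\emph{The smooth stack $W$.} Let $W\to P$ parametrize the nowhere vanishing sections $\varphi$ of $G$ such that $\varphi(x_i)\in Y$ for all $i$. Recording the $\varphi(x_i)$ maps $W$ to
\[P'=x_1^*Y\times_P\dots\times_Px_n^*Y,\]
which is a $\Gm^n$-torsor over $P\times V^n$. Since $H^1(G(-\Sigma))=0$, the stack $W$ is open in a torsor over $P'$ under the vector bundle $\pi_*(G(-\Sigma))$. Hence $W\to B$ is smooth. It is representable, because a scalar automorphism of $L$ acts trivially on $F$, hence with weight one on $G$, and so fixes $\varphi$ only if it is $1$.

A geometric fibre of $P'\to B$ classifies line bundles trivialized along $\Sigma$. These have infinitesimal automorphisms $H^0(\cO(-\Sigma))$ and first order deformations $H^1(\cO(-\Sigma))$. The tangent sequence of $W\to P'\to B$ is therefore the exact sequence of vector bundles
\begin{equation}\label{tangent}
0\to\pi_*\cO(-\Sigma)\to\pi_*(G(-\Sigma))\to T_{W/B}\to R^1\pi_*\cO(-\Sigma)\to0.
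\end{equation}

The universal curve $\cC_W\to W$ is flat and proper, so the condition that $\varphi$ factor through $Y$ defines a closed substack of $W$. Inside it, $X$ is the open substack where the resulting map to $V$ is stable of class $\beta$. After shrinking $W$, we may assume that $X$ is this whole closed substack. Let $I$ be its ideal.

\smallskip
\emph{The bundle $E$.} Pull $N$ back to $\cC_X$ by $\varphi$. As a quotient of $G(-\Sigma)$, the bundle $N(-\Sigma)$ has no $H^1$ on the fibres. By cohomology and base change,
\[E=\pi_*(N(-\Sigma))\]
is a vector bundle on $X$, and
\begin{equation}\label{proj}
\pi_*(N(-\Sigma)\otimes\pi^*M)=E\otimes M,
\end{equation}
naturally in the coherent sheaf $M$ on $X$. From \eqref{tangent} and \eqref{normal} we get
\[T_{W/B}|_X-E=\pi_!\big((G-\cO-N)(-\Sigma)\big)=\pi_!(f^*T_V(-\Sigma)).\]

\smallskip
\emph{The surjection.} The universal section $\varphi:\cC_W\to G^\circ$ maps $\cC_X$ into $Y$. So it pulls local equations of $Y$ back into the ideal of $\cC_X$, which is $\pi^*I$ by flatness. This gives a homomorphism
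\[\delta:N^\vee\longrightarrow\pi^*(I/I^2)\]
on $\cC_X$. It vanishes along $\Sigma$, because each $\varphi\circ x_i$ maps all of $W$ into $Y$. As $\Sigma$ is flat over $X$, this makes $\delta$ a section of $N(-\Sigma)\otimes\pi^*(I/I^2)$. By \eqref{proj} it is a homomorphism
\[E^\vee\longrightarrow I/I^2.\]
Write its image as $I_1/I^2$, with $I^2\subset I_1\subset I$, and let $X_1\subset W$ be the closed substack defined by $I_1$. By \eqref{proj} for $M=I/I_1$, the composite of $\delta$ with the projection to $\pi^*(I/I_1)$ is zero. So the equations of $Y$ pull back into $\pi^*I_1$, which means that $\varphi$ factors through $Y$ over $X_1$. Hence $X_1\subset X$. Thus $I_1=I$, and $E^\vee\to I/I^2$ is surjective.
\end{proof}

Let $\tau$ be a stable $V$-graph in the sense of \cite{BM}, with flags $F_\tau$, tails $S_\tau$ and edges $E_\tau$. Each vertex $v$ has a genus $g(v)$, a class $\beta(v)$ and a set of flags $F_\tau(v)$. Put
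\[\MM(\tau)=\prod_v\MM_{g(v),F_\tau(v)},\qquad B(\tau)=\MM(\tau)\times V^{S_\tau}\times V^{E_\tau}.\]
The stack $\Mb(V,\tau)$ parametrizes one stable map $f_v:\cC_v\to V$ for each vertex, with equal values at the two flags of each edge. In other words, it is given by the cartesian diagram
\[\begin{array}{ccc}
\Mb(V,\tau)&\longrightarrow&\prod_v\Mb_{g(v),F_\tau(v)}(V,\beta(v))\\
\downarrow&&\downarrow\\
B(\tau)&\longrightarrow&\MM(\tau)\times V^{F_\tau}.
\end{array}\]
Pulling back the product of the charts of Proposition~\ref{chart} gives a chart for the left column, of index $K_\tau=\sum_v\pi_{v!}(f_v^*T_V(-\Sigma_v))$. We define
\begin{equation}\label{defJ}
J(V,\tau)=[\Mb(V,\tau)/B(\tau),K_\tau].
\end{equation}

Let $\pi:\cC\to\Mb(V,\tau)$ be the curve obtained by gluing the $\cC_v$ along the edges, and $f:\cC\to V$ the glued map. Restriction of $f^*T_V$ to the sections indexed by the tails and edges is surjective, with kernel the direct image of $\bigoplus_vf_v^*T_V(-\Sigma_v)$. Hence $\pi_!f^*T_V=K_\tau+T_{B(\tau)/\MM(\tau)}$, and Remark~\ref{easy}(c) gives a second description,
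\begin{equation}\label{defJ2}
J(V,\tau)=[\Mb(V,\tau)/\MM(\tau),\pi_!f^*T_V].
\end{equation}
Put $\chi(\tau)=\sum_v(1-g(v))-\#E_\tau$ and $\beta(\tau)=\sum_v\beta(v)$. By Riemann-Roch, $J(V,\tau)$ has the required dimension
\[\dim(V,\tau)=\chi(\tau)(\dim V-3)-\beta(\tau)(\omega_V)+\#S_\tau-\#E_\tau.\]

\begin{them}\label{main}
Let $V$ be a smooth projective $k$-variety.
\begin{enumerate}
\item The classes $J(V,\tau)$, for all stable $V$-graphs $\tau$, form an orientation in the sense of \cite[Definition~7.1]{BM}.
\item If $V$ is convex and $\tau$ is a forest, then $J(V,\tau)=[\Mb(V,\tau)]$. So at tree level $J$ is the orientation of \cite[Theorem~7.5]{BM}.
\item $J(V,\tau)$ equals the virtual class $[\Mb(V,\tau),(R\pi_*f^*T_V)^\vee]$ of \cite{B}.
\end{enumerate}
\end{them}

\begin{proof}
Parts 1 and 3 are proved in the next two sections. In part 2, the geometric fibres of $\pi$ are disjoint unions of trees of projective lines. On each line $f^*T_V$ has no summand of negative degree, since otherwise a double cover would contradict convexity. Removing the lines of a tree one leaf at a time, we find $H^1(f^*T_V)=0$. By the classical smoothness criterion for spaces of morphisms \cite{G}, the stack $\Mb(V,\tau)$ is then smooth over $\MM(\tau)$, with relative tangent bundle $\pi_*f^*T_V$. Apply Remark~\ref{easy}(a), with $E=0$, to \eqref{defJ2}.
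\end{proof}

\subsection{Checking the Axioms}

We state each axiom of \cite[Definition~7.1]{BM} and then prove it. The identifications of moduli stacks that enter the statements are those of \cite[Section~7]{BM}.

\subsubsection{{\sc Axiom I.} Mapping to a point}

Let $\tau$ be non-empty, connected and of class zero, so that $\Mb(V,\tau)=V\times\Mb(\tau)$, where $\Mb(\tau)=\prod_v\Mb_{g(v),F_\tau(v)}$. With $g(\tau)$ the genus of the glued curve, the axiom is
\[J(V,\tau)=c_{g(\tau)\dim V}(T_V\boxtimes R^1\pi_*\cO)\cap[\Mb(V,\tau)].\]
Here $\Mb(V,\tau)$ is smooth over $\MM(\tau)$ with relative tangent bundle $T_V$, and $\pi_!f^*T_V=T_V-T_V\boxtimes R^1\pi_*\cO$. So the axiom follows from \eqref{defJ2} and Remark~\ref{easy}(a).

\subsubsection{{\sc Axiom II.} Products}

For a disjoint union of graphs the axiom is
\[J(V,\sigma\amalg\tau)=J(V,\sigma)\times J(V,\tau).\]
We have $B(\sigma\amalg\tau)=B(\sigma)\times B(\tau)$ and $K_{\sigma\amalg\tau}=K_\sigma+K_\tau$, so this is Remark~\ref{easy}(b).

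\subsubsection{{\sc Axiom III.} Cutting Edges}

Let $\tau$ be obtained from $\sigma$ by cutting an edge into two tails, and let $\Delta:V\to V\times V$ be the diagonal. The axiom is
\[J(V,\sigma)=\Delta^!J(V,\tau).\]
The two tails give a flat projection $B(\tau)\to V\times V$. The base change of $\Mb(V,\tau)\to B(\tau)$ along $\Delta$ is $\Mb(V,\sigma)\to B(\sigma)$, and $K_\tau$ pulls back to $K_\sigma$. So the axiom follows from \eqref{defJ} and Proposition~\ref{bc}(c).

\subsubsection{{\sc Axiom IV.} Forgetting Tails}

Let $\Phi:\sigma\to\tau$ be an isogeny which stably forgets a tail at the vertex $v$. Then $\Mb(\Phi):\Mb(V,\sigma)\to\Mb(V,\tau)$ is flat, and the axiom is
\[J(V,\sigma)=\Mb(\Phi)^*J(V,\tau).\]

If $v$ remains stable, let $\cU\to\MM(\tau)$ be the universal curve at $v$, and let $e:\cU\to\MM(\sigma)$ be expansion. Otherwise $v$ is a tripod (genus zero, class zero, three flags) which $\Phi$ removes, and $\MM(\sigma)=\MM(\tau)\times\MM_{0,3}$. In that case let $\cU=\MM(\tau)$, and let $e$ be the open immersion given by $\Spec k=\Mb_{0,3}\subset\MM_{0,3}$.

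In both cases $e$ is representable and \'etale, by Lemma~\ref{etale} in the first, and
\[\Mb(V,\sigma)=\Mb(V,\tau)\times_{\MM(\tau)}\cU\]
by \cite[Section~7]{BM}. Under this identification the morphism to $\MM(\sigma)$ is induced by $e$. The universal map for $\sigma$ is $f\circ p$, where $f$ is pulled back from $\Mb(V,\tau)$ and $p$ contracts the inserted rational component. Since $Rp_*\cO=\cO$, the class $K=\pi_!f^*T_V$ for $\tau$ pulls back to the one for $\sigma$. By Proposition~\ref{bc}(a), Remark~\ref{easy}(c) and \eqref{defJ2},
\begin{equation}\label{tail}
\begin{split}
\Mb(\Phi)^*J(V,\tau)&=[\Mb(V,\sigma)/\cU,K]\\
&=[\Mb(V,\sigma)/\MM(\sigma),K]=J(V,\sigma).
\end{split}
\end{equation}

\subsubsection{{\sc Axiom V.} Isogenies}

By the formal reduction in \cite[Remark~7.2]{BM}, we need only treat the following situation. We are given an elementary isogeny $\Phi:\tau\to\sigma$ of stable modular graphs, and a stable $V$-graph $\sigma'$ whose underlying modular graph has stabilization $\sigma$. The vertices of $\sigma$ are among those of $\sigma'$, with the same genera and flags. The morphism $\MM(\sigma')\to\Mb(\sigma)$ stabilizes the curves at these vertices and drops the others.

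The pullback $(\tau_i)_i$ of $\sigma'$ along $\Phi$ is defined in \cite[Definition~6.10]{BM}. If $\Phi$ contracts an edge or a loop onto a vertex $v$, one inserts the same edge or loop at $v$ in $\sigma'$. The $\tau_i$ then list all the ways of distributing $\beta(v)$ over the vertices replacing $v$. If $\Phi$ forgets a tail, with or without removing a tripod, there is a single $\tau_i$, obtained by inserting the same tail or tripod in $\sigma'$. With $X=\Mb(V,\sigma')$ there is a natural morphism
\[h:\coprod_i\Mb(V,\tau_i)\longrightarrow\Mb(\tau)\times_{\Mb(\sigma)}X,\]
and the axiom is
\[h_*\sum_iJ(V,\tau_i)=\Mb(\Phi)^!J(V,\sigma').\]

If $\Phi$ removes a tripod, then $\Mb(\Phi)$ and $h$ are isomorphisms, and this is Axiom~IV.

In the other cases $\Phi$ involves a single vertex $v$ of $\sigma$, say of type $(g,n)$. The morphism $\Mb(\Phi)$ is the product of an identity with one of the morphisms $u:Z'\to Z=\Mb_{g,n}$ of Lemma~\ref{modif}. Put $B=\MM(\sigma')$, which has $\MM_{g,n}$ as a factor, and
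\[B'=Z'\times_ZB,\qquad B''=\MM'\times_{\MM_{g,n}}B.\]
By that lemma, $B\to Z$ is flat and $B''\to B'$ is a modification. Form the cartesian diagram
\[\begin{array}{ccccc}
X''&\longrightarrow&X'&\longrightarrow&X\\
\downarrow&&\downarrow&&\downarrow\\
B''&\longrightarrow&B'&\longrightarrow&B,
\end{array}\]
and let $K=\pi_!f^*T_V$ on $X$. Then $X'$ is the target of $h$. We claim that
\begin{equation}\label{sum}
X''=\coprod_i\Mb(V,\tau_i),\qquad[X''/B'',K]=\sum_iJ(V,\tau_i).
\end{equation}
If $\Phi$ forgets a tail, then $B''$ is the universal curve at $v$, and this is \eqref{tail}. If $\Phi$ is a contraction, then $B''=\MM(\tau_i)$ for all $i$. A stable map from a glued curve amounts to stable maps from its pieces which agree at the node. Sorting these by their classes gives the first equality. The glued curve and map over $\Mb(V,\tau_i)$ are pulled back from $X$, so \eqref{defJ2} gives the second.

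The morphism $X''\to X'$ is $h$, since both are given by stabilizing the curves. It is projective: it is finite for a contraction, and otherwise it is a morphism of projective curves over $X$. Hence
\[h_*\sum_iJ(V,\tau_i)=h_*[X''/B'',K]=[X'/B',K]=u^![X/B,K].\]
The first equality is \eqref{sum} and the second is Proposition~\ref{bc}(b). The third is Proposition~\ref{bc}(c) if $u$ is a gluing morphism. If $u$ is the universal curve, then $u^!$ is flat pullback and we use Proposition~\ref{bc}(a). The right side is $\Mb(\Phi)^!J(V,\sigma')$. This proves Axiom~V, and with it part 1 of Theorem~\ref{main}.

\subsection{Comparison with the Intrinsic Normal Cone}

It remains to identify our classes with those of \cite{B}. Suppose $X/B$ has a chart $(W,E)$, with $B$ smooth, and put $T=T_{W/B}|_X$. We recall the definition in \cite[Sections 5 and 7]{BF}. The relative intrinsic normal cone is $\mathfrak C=[C_{X/W}/T]$. A perfect relative obstruction theory, with dual represented by a complex of vector bundles $[K_0\to K_1]$, embeds $\mathfrak C$ as a closed subcone stack of $[K_1/K_0]$. If $C_1\subset K_1$ is the preimage of $\mathfrak C$, the virtual class is $0^!_{K_1}[C_1]$. The following is the relative form of Siebert's theorem \cite[Section~4]{Si}, with his proof.

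\begin{prop}\label{compare}
If the chart has index $K=K_0-K_1$, then $0^!_{K_1}[C_1]=[X/B,K]$.
\end{prop}

\begin{proof}
Let $C_2=C_1\times_{\mathfrak C}C_{X/W}$. Locally on $X$ the embedding of $\mathfrak C$ comes from a homomorphism of complexes. This identifies $C_2$ with $K_0\oplus C_{X/W}$, and $C_1$ with the quotient of $C_2$ by the subbundle $T$. So $C_2$ is a cone, and its projections give exact sequences
\[0\to K_0\to C_2\to C_{X/W}\to0,\qquad0\to T\to C_2\to C_1\to0.\]
Thus $C_1$ has pure dimension $\dim B+\rk K_0$, and \eqref{exact} gives
\[c(K_0)\cap s(C_1)=c(T)\cap s(C_{X/W}).\]
By \eqref{zero},
\[0^!_{K_1}[C_1]=\{c(K_1)c(K_0)^{-1}c(T)\cap s(C_{X/W})\}_{\dim B+\rk K},\]
which is $[X/B,K]$ by \eqref{siebert}.
\end{proof}

The class of \cite{B} is by definition the one obtained in this way for $\Mb(V,\tau)\to\MM(\tau)$, with $[K_0\to K_1]$ representing $R\pi_*f^*T_V$. Then $K_0-K_1=\pi_!f^*T_V$, so by Proposition~\ref{compare} and \eqref{defJ2} this class is $J(V,\tau)$. The proof of Theorem~\ref{main} is complete.

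\begin{thebibliography}{99}

\bibitem{ACGS}
D.~Abramovich, Q.~Chen, M.~Gross and B.~Siebert.
Punctured logarithmic maps.
arXiv:2009.07720.

\bibitem{B}
K.~Behrend.
Gromov-Witten invariants in algebraic geometry.
\emph{Invent. Math.}, 127:601--617, 1997. arXiv:alg-geom/9601011.

\bibitem{BF}
K.~Behrend and B.~Fantechi.
The intrinsic normal cone.
\emph{Invent. Math.}, 128:45--88, 1997.

\bibitem{BM}
K.~Behrend and Yu.~Manin.
Stacks of stable maps and Gromov-Witten invariants.
\emph{Duke Math. J.}, 85:1--60, 1996.

\bibitem{CL}
H.-L.~Chang and J.~Li.
Gromov-Witten invariants of stable maps with fields.
\emph{Int. Math. Res. Not.}, 2012:4163--4217.

\bibitem{CK}
I.~Ciocan-Fontanine and B.~Kim.
Quasimap wall-crossings and mirror symmetry.
\emph{Publ. Math. IH\'ES}, 131:201--260, 2020.

\bibitem{Co}
K.~Costello.
Higher genus Gromov-Witten invariants as genus zero invariants of symmetric products.
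\emph{Ann. of Math.}, 164:561--601, 2006.

\bibitem{F}
W.~Fulton.
\emph{Intersection Theory}.
Second edition, Springer, 1998.

\bibitem{GP}
T.~Graber and R.~Pandharipande.
Localization of virtual classes.
\emph{Invent. Math.}, 135:487--518, 1999.

\bibitem{G}
A.~Grothendieck.
Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: Les sch\'emas de Hilbert.
\emph{S\'eminaire Bourbaki}, expos\'e 221, 1960--61.

\bibitem{Kh}
A.~Khan.
Virtual fundamental classes of derived stacks I.
arXiv:1909.01332.

\bibitem{KKP}
B.~Kim, A.~Kresch and T.~Pantev.
Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee.
\emph{J. Pure Appl. Algebra}, 179:127--136, 2003.

\bibitem{Kn}
F.~Knudsen.
The projectivity of the moduli space of stable curves, II.
\emph{Math. Scand.}, 52:161--199, 1983.

\bibitem{Ko}
M.~Kontsevich.
Enumeration of rational curves via torus actions.
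In \emph{The Moduli Space of Curves}, Progr. Math. 129, pages 335--368. Birkh\"auser, 1995.

\bibitem{Kr}
A.~Kresch.
Cycle groups for Artin stacks.
\emph{Invent. Math.}, 138:495--536, 1999.

\bibitem{LT}
J.~Li and G.~Tian.
Virtual moduli cycles and Gromov-Witten invariants of algebraic varieties.
\emph{J. Amer. Math. Soc.}, 11:119--174, 1998.

\bibitem{MR}
E.~Mann and M.~Robalo.
Gromov-Witten theory with derived algebraic geometry.
arXiv:1803.09476.

\bibitem{Ma}
C.~Manolache.
Virtual pull-backs.
\emph{J. Algebraic Geom.}, 21:201--245, 2012.

\bibitem{Mc}
M.~McLean.
Bounds for genus zero Gromov-Witten invariants.
arXiv:2606.16997.

\bibitem{PY}
M.~Porta and T.~Y.~Yu.
Non-archimedean Gromov-Witten invariants.
arXiv:2209.13176.

\bibitem{Sh}
M.~Shoemaker.
Virtual classes for hypersurfaces via two-periodic complexes.
arXiv:1811.12298.

\bibitem{Si}
B.~Siebert.
Virtual fundamental classes, global normal cones and Fulton's canonical classes.
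In \emph{Frobenius Manifolds}, Aspects Math. E36, pages 341--358. Vieweg, 2004. Revised version, arXiv:math/0509076.

\bibitem{Vi}
A.~Vistoli.
Intersection theory on algebraic stacks and on their moduli spaces.
\emph{Invent. Math.}, 97:613--670, 1989.

\end{thebibliography}

\end{document}
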